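# A $\delta_{CP}$-independent sum rule for the mass hierarchy and the sensitivity of ESS$\nu$SB in conjunction with JUNO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ESS$\nu$SB beam has weak matter effects, which limits its sensitivity to the mass hierarchy. A comparison of its $\nu_\mu$ disappearance frequency with that of reactor antineutrinos needs no matter effect. However, the known sum rule for this comparison depends on $\delta_{CP}$, and its signal varies by a factor of two. We remove this dependence. An exact three-flavour identity shows that one combination of $P_{\mu\mu}$, $P_{\mu e}$ and $P_{ee}$ has, in vacuum, the fast oscillation of a reactor experiment with the opposite hierarchy. The resulting sum rule raises the guaranteed wrong-hierarchy mismatch from $3.7$ to $5.9\times10^{-5}\,{\rm eV}^2$. This is optimal in vacuum at first order in $\Delta m^2_{21}$, and we prove explicit bounds on the matter corrections. In a Gaussian model built on published precisions, we then derive a lower bound on $\Delta\chi^2$ valid for all true and test values of $\delta_{CP}$. It gives $7.1\sigma$ for ESS$\nu$SB + JUNO, and $8.7\sigma$ with the atmospheric sample of ESS$\nu$SB. A 0.5% energy-scale error lowers these to $6.3\sigma$ and $8.0\sigma$. The sum rule does not resolve the octant.

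## 1 Introduction

Three questions remain open in three-flavour oscillations. They are whether the hierarchy is normal (NH) or inverted (IH), whether $\theta_{23}$ lies in the lower (LO) or higher (HO) octant, and the value of $\delta_{CP}$. They are hard to separate, because a wrong hierarchy or octant can often be compensated by a wrong phase.

The problem is marked at ESS$\nu$SB, which is designed to measure $\delta_{CP}$ at the second oscillation maximum. Chakraborty, Goswami, Gupta and Thakore [1] combined a 540 km version of it with T2K, NO$\nu$A and ICAL@INO. They obtained hierarchy sensitivities of $4.4$–$5\sigma$ at the least favourable phase and at most $5.5\sigma$. For the 360 km baseline adopted since, the collaboration finds $5\sigma$ at all phases from the beam [2] and $5\sigma$ from atmospheric neutrinos [3]. The joint use of the two samples is studied in [4, 5].

A different method was proposed by Nunokawa, Parke and Zukanovich Funchal [6]. It compares the effective splittings of $\bar\nu_e$ and $\nu_\mu$ disappearance, which disagree under the wrong hierarchy. It has been applied to JUNO with accelerators [7, 8], written as a sum rule [9], and used on JUNO data [10, 11]. The disagreement is about $(2.4-0.9\cos\delta_{CP})\%$, with the cosine averaged over the two fits [9]. The most general treatment is that of Cerrone and Grassi [12]. They find near independence of $\delta_{CP}$ for atmospheric neutrinos above the matter resonance, but a strong dependence for accelerators.

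In this work we show that the appearance channel of the same beam cancels this dependence exactly. The factorization of $\theta_{23}$ and $\delta_{CP}$ that we use, and the exact $\delta_{CP}$ dependence of each channel, are due to Kimura, Takamura and Yokomakura [13]. Full fits such as [8] contain the appearance information implicitly. To our knowledge the identity (2.3), the sum rule (2.8), its optimality, the matter bounds and the sensitivity bound (4.7) are new. ESS$\nu$SB suits the method because it measures $\cos\delta_{CP}$ well.

Section 2 derives the results on probabilities. Section 3 lists the experimental inputs, and section 4 sets up the statistical model and bounds its $\chi^2$. Section 5 gives the sensitivities and section 6 concludes. No simulation was performed: our numbers follow from the displayed formulae and published inputs.

## 2 Probability analysis

We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $s=s_{23}$, $c=c_{23}$, $\delta=\delta_{CP}$ and $\Delta_{ij}=\Delta m^2_{ij}L/4E$. We set $h=+1$ for NH and $h=-1$ for IH. The density is constant and $v=\sqrt2G_FN_eL$. Antineutrino probabilities $\bar P$ follow from $(v,\delta)\to(-v,-\delta)$. For numerical values we keep the choices of [1]:

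$$s_{12}^2=0.304,\quad \sin^22\theta_{13}=0.085,\quad \Delta m^2_{21}=7.4\times10^{-5}\,{\rm eV}^2,\quad 39^\circ\le\theta_{23}\le51^\circ .$$

**An exact identity.** Let $O_{ij}$ be the real rotations in the mixing matrix, $\Gamma={\rm diag}(1,1,e^{i\delta})$ and $\Pi={\rm diag}(1,0,0)$. Since $O_{23}\Gamma$ commutes with $\Pi$, the evolution matrix is $O_{23}\Gamma\,T\,\Gamma^\dagger O_{23}^T$ [13], where

$$T=\exp\left\{-i\left[O_{13}O_{12}\,{\rm diag}(0,2\Delta_{21},2\Delta_{31})\,O_{12}^TO_{13}^T+v\Pi\right]\right\}.\tag{2.1}$$

The matrix $T$ is unitary, symmetric, and independent of $\theta_{23}$ and $\delta$. Labelling its indices $e,p,q$, we have

$$\begin{aligned}
P_{ee}&=|T_{ee}|^2,\qquad P_{\mu\mu}=|c^2T_{pp}+s^2T_{qq}+2sc\cos\delta\,T_{pq}|^2,\\
P_{\mu e}&=P^+_{\mu e}+B(v)\sin\delta,\\
P^+_{\mu e}&=c^2|T_{ep}|^2+s^2|T_{eq}|^2+2sc\cos\delta\,{\rm Re}(T_{ep}T_{eq}^*),
\end{aligned}\tag{2.2}$$

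with $B$ independent of $\delta$. Unitarity eliminates every entry that carries an index $e$:

$$|T_{ep}|^2=1-|T_{pp}|^2-|T_{pq}|^2,\qquad |T_{eq}|^2=1-|T_{qq}|^2-|T_{pq}|^2,$$

$$|T_{ee}|^2=|T_{pp}|^2+|T_{qq}|^2+2|T_{pq}|^2-1,\qquad T_{ep}T_{eq}^*=-T_{pp}T_{pq}^*-T_{pq}T_{qq}^* .$$

Now form $\Sigma=P_{\mu\mu}+2s^2P^+_{\mu e}+s^4P_{ee}$. The coefficient of $|T_{qq}|^2$ is $s^4-2s^4+s^4=0$. That of $\cos\delta\,{\rm Re}(T_{qq}T_{pq}^*)$ is $4s^3c-4s^3c=0$. The remaining terms give

$$\begin{aligned}
\Sigma={}&1-c^4+\cos^22\theta_{23}\,|T_{pp}|^2+\tfrac12\sin^22\theta_{23}\left[{\rm Re}(T_{pp}T_{qq}^*)+\cos2\delta\,|T_{pq}|^2\right]\\
&+\sin4\theta_{23}\cos\delta\,{\rm Re}(T_{pp}T_{pq}^*).
\end{aligned}\tag{2.3}$$

This holds at any energy, baseline and constant density. The phase no longer multiplies $T_{qq}$, the entry that carries the atmospheric oscillation.

In vacuum, with $\zeta=e^{-2i\Delta_{21}}$, the entries are

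$$\begin{aligned}
T_{pp}&=s_{12}^2+c_{12}^2\zeta,\qquad T_{pq}=s_{13}s_{12}c_{12}(1-\zeta),\qquad T_{ep}=c_{13}s_{12}c_{12}(\zeta-1),\\
T_{qq}&=c_{13}^2e^{-2i\Delta_{31}}+s_{13}^2(c_{12}^2+s_{12}^2\zeta),\qquad T_{eq}=s_{13}c_{13}(e^{-2i\Delta_{31}}-c_{12}^2-s_{12}^2\zeta).
\end{aligned}\tag{2.4}$$

Substitution in (2.3) gives, without approximation,

$$\Sigma_{\rm vac}=1+s^4-C\sin^2\Delta_{21}-c_{13}^2\sin^22\theta_{23}\left(s_{12}^2\sin^2\Delta_{31}+c_{12}^2\sin^2\Delta_{32}\right),\tag{2.5}$$

$$C=(\cos2\theta_{23}\sin2\theta_{12}+s_{13}\sin2\theta_{23}\cos2\theta_{12}\cos\delta)^2+s_{13}^2\sin^22\theta_{23}\sin^2\delta .$$

The Cauchy–Schwarz inequality gives $0\le C\le\cos^22\theta_{23}+s_{13}^2<0.065$. Compare (2.5) with the reactor probability

$$P_{ee}=1-c_{13}^4\sin^22\theta_{12}\sin^2\Delta_{21}-\sin^22\theta_{13}\left(c_{12}^2\sin^2\Delta_{31}+s_{12}^2\sin^2\Delta_{32}\right).\tag{2.6}$$

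The weights of the two fast terms are interchanged, which is what a change of hierarchy does to (2.6). The phase survives only in the small, slow term $C\sin^2\Delta_{21}$.

**The sum rule.** In vacuum the fast part of each of $P_{ee}$, $P_{\mu\mu}$ and $P^+_{\mu e}$ has the form $a_1\cos2\Delta_{31}+a_2\cos2\Delta_{32}$. Extending [6] to appearance, we define the frequency of a channel as

$$\omega=h\,\frac{a_1\Delta m^2_{31}+a_2\Delta m^2_{32}}{a_1+a_2}.$$

Put $\tau=s_{13}^2\tan^2\theta_{23}$ and $K=s_{12}c_{12}/s_{13}=3.12$. From (2.2) and (2.4),

$$\begin{aligned}
\omega_{ee}&=h\,(c_{12}^2\Delta m^2_{31}+s_{12}^2\Delta m^2_{32}),\\
\omega_{\mu\mu}&=\omega_{ee}-h\,\Delta m^2_{21}\,\frac{\cos2\theta_{12}-2\tau K\cot\theta_{23}\cos\delta}{1+\tau},\\
\omega_{\mu e}&=\omega_{ee}+h\,\Delta m^2_{21}\,K\cot\theta_{23}\cos\delta .
\end{aligned}\tag{2.7}$$

The first two lines are those of [6]. Eliminating $\cos\delta$ with the third gives

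$$\boxed{(1-\tau)\,\omega_{ee}-(1+\tau)\,\omega_{\mu\mu}+2\tau\,\omega_{\mu e}=h\,\Delta m^2_{21}\cos2\theta_{12}}\tag{2.8}$$

This is exact in all mixing parameters. Cancelling $\omega_{ee}$ and $\cos\delta$ imposes two independent conditions on three coefficients, so the combination is unique up to a factor. The appearance frequency has weight $2\tau\simeq0.04$ and need only be measured roughly.

Let primes denote the parameters of a wrong-hierarchy fit, and take $\theta_{23}'=\theta_{23}$ for now. A fit that reproduces only $\omega_{\mu\mu}$ misses the reactor frequency by

$$h(\omega_{ee}-\omega'_{ee})=\Delta m^2_{21}\,\frac{2\cos2\theta_{12}-s_{13}\sin2\theta_{12}\tan\theta_{23}(\cos\delta+\cos\delta')}{1+\tau}.$$

This is the rule of [9]. At $\theta_{23}=45^\circ$ it ranges from $3.7$ to $7.6\times10^{-5}\,{\rm eV}^2$. By (2.8), a fit that also reproduces $\omega_{\mu e}$ has

$$h(\omega_{ee}-\omega'_{ee})=\frac{2\Delta m^2_{21}\cos2\theta_{12}}{1-\tau}\simeq5.9\times10^{-5}\,{\rm eV}^2\tag{2.9}$$

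whatever the two phases are.

**Optimality.** By (2.7), matching both beam frequencies requires

$$\cos\delta+\cos\delta'=2\cos\delta_*,\qquad \cos\delta_*=-\frac{2s_{13}\tan\theta_{23}\cot2\theta_{12}}{1-\tau}.\tag{2.10}$$

The remaining vacuum term is $B(0)\sin\delta$, with

$$B(0)=-8J\sin\Delta_{21}\sin\Delta_{31}\sin\Delta_{32},\qquad J=s_{12}c_{12}\,s\,c\,s_{13}c_{13}^2 .$$

At first order in $\Delta m^2_{21}$, matching it requires $\sin\delta'=\sin\delta$. Since $\cos\delta_*\neq0$, the two conditions hold together only for $\delta'=\delta=\pm\delta_*$. Here $\delta_*\simeq97^\circ$ for $\theta_{23}=42^\circ$ and $98^\circ$ for $48^\circ$.

At these phases all four beam probabilities agree between the hierarchies to first order, at every energy. Indeed, the amplitudes $a_1+a_2$ and the frequencies agree, and the slow terms are of second order. No analysis of these channels in vacuum can therefore guarantee, at this order, a larger mismatch than (2.9). This degeneracy is also consistent with the dips near $\pm90^\circ$ and the wrong hierarchy–right $\delta_{CP}$ solutions found numerically in [1].

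**Matter effects.** The part of $\Sigma$ that a beam measures is

$$Q=\tfrac12(P_{\mu\mu}+\bar P_{\mu\mu})+s^2(P_{\mu e}+\bar P_{\mu e}).$$

In vacuum it equals $Q_{\rm vac}=\Sigma_{\rm vac}-s^4P_{ee}$. Assume $|v|\le0.2$, $\Delta_{21}\le0.17$ and $|\Delta_{31}|,|\Delta_{32}|\ge1.3$. This covers $L=360$ km, $0.2\le E\le0.8$ GeV and densities up to $2.8\,{\rm g/cm^3}$. We now prove that

$$Q=Q_{\rm vac}+X\sin\delta+r,\qquad |X|\le0.047\,\Delta_{21},\qquad |r|\le0.1\,v^2 .\tag{2.11}$$

Here $X=s^2[B(v)-B(-v)]$, and $r$ is the average of $\Sigma-s^4P_{ee}$ over $\pm v$ minus its vacuum value.

To bound $r$, let $T(t)$ be the evolution over a fraction $t$ of the baseline and $T^0(t)$ its vacuum value. Applying Duhamel's formula twice gives the exact relation

$$T=T^0-iv\!\int_0^1\! T^0(1-t)\,\Pi\,T^0(t)\,dt-v^2\!\!\iint_{0<t_1<t_2<1}\!\!T^0(1-t_2)\,\Pi\,T(t_2-t_1)\,\Pi\,T^0(t_1)\,dt_1dt_2 .\tag{2.12}$$

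By (2.4), $|T^0_{ej}(t)|\le\kappa_j$ with $\kappa_p=0.17$ and $\kappa_q=\sin2\theta_{13}$. Also $|T^0_{pq}|\le0.025$. For $j,k\in\{p,q\}$, the $jk$ entries of the two corrections in (2.12) are thus at most $|v|\kappa_j\kappa_k$ and $v^2\kappa_j\kappa_k/2$ in modulus. The terms linear in $v$ cancel in the average over $\pm v$. The average of $T_{jk}T_{ln}^*$ therefore differs from its vacuum value by at most

$$v^2\left[\tfrac12|T^0_{jk}|\kappa_l\kappa_n+\tfrac12|T^0_{ln}|\kappa_j\kappa_k+(1+|v|/2)^2\kappa_j\kappa_k\kappa_l\kappa_n\right].$$

Table 1 lists the five products in $\Sigma-s^4P_{ee}$. Their contributions add to less than $0.094\,v^2$. The $\delta$-dependent ones add to less than $0.014\,v^2<6\times10^{-4}$.

| Product | Coefficient | Bound on coefficient | Bound on change$/v^2$ |
|---|---|---|---|
| $T_{pp}T_{pp}^*$ | $\cos^22\theta_{23}-s^4$ | 0.37 | 0.030 |
| $T_{qq}T_{qq}^*$ | $-s^4$ | 0.37 | 0.094 |
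| ${\rm Re}\,T_{pp}T_{qq}^*$ | $2s^2c^2$ | 0.50 | 0.060 |
| $T_{pq}T_{pq}^*$ | $2s^2c^2\cos2\delta-2s^4$ | 1.21 | 0.005 |
| ${\rm Re}\,T_{pp}T_{pq}^*$ | $\sin4\theta_{23}\cos\delta$ | 0.41 | 0.027 |

*Table 1. Terms contributing to $r$.*

To bound $X$, let $\lambda_i$ be the eigenvalues of the bracket in (2.1), and put $\tilde\Delta_{ij}=(\lambda_i-\lambda_j)/2$. The Naumov–Harrison–Scott identity [14] states that the Jarlskog invariant times the product of the three splittings is unchanged by matter. With ${\rm sinc}\,u=\sin u/u$, it gives

$$B(v)=-8J\,\Delta_{21}\Delta_{31}\Delta_{32}\,f(v),\qquad f={\rm sinc}\,\tilde\Delta_{21}\ {\rm sinc}\,\tilde\Delta_{31}\ {\rm sinc}\,\tilde\Delta_{32}.\tag{2.13}$$

We have $d\lambda_i/dv=w_i$, the $\nu_e$ fraction of the $i$th eigenstate, and $\sum_iw_i=1$. Hence $|\tilde\Delta_{ij}-\Delta_{ij}|\le0.1$, and $\lambda_3$ lies at least $2.4$ away from the first two vacuum eigenvalues. Projecting the eigenvalue equation for $\lambda_3$ on those two vacuum states gives $\sqrt{w_3}\le s_{13}+(0.2/2.4)\sqrt{w_3}$. So $w_3<0.03$, and therefore $|w_3-w_1|+|w_3-w_2|\le1$.

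We also use the elementary bounds

$$|{\rm sinc}\,u|\le\min(1,|u|^{-1}),\qquad |{\rm sinc}'u|\le|u|/3,\qquad |u\,{\rm sinc}'u|\le\min\left(u^2/3,\sqrt{1+u^{-2}}\right)<1.14 .$$

Differentiating $f$ then gives $|f'|\le(1.14+0.27/3)/(2|\tilde\Delta_{31}\tilde\Delta_{32}|)$. With $8J\le0.266$ and $s^2\le0.604$,

$$|X|\le0.604\times0.266\times0.2\times1.23\times(1.3/1.2)^2\,\Delta_{21}<0.047\,\Delta_{21}.$$

This proves (2.11).

**Separation of the hierarchies in matter.** Take an NH point and an IH point with the same mixing angles and the same $\omega_{ee}$, but arbitrary phases. Put $\Phi=\omega_{ee}L/4E$, so that $\Delta_{31}=h\Phi+s_{12}^2\Delta_{21}$ and $\Delta_{32}=h\Phi-c_{12}^2\Delta_{21}$. By (2.5) and (2.6), the fast parts of $Q_{\rm vac}$ differ by $c_{13}^2\sin^22\theta_{23}\,W\sin2\Phi$, where

$$W=(c_{12}^2-\tau s_{12}^2)\sin(2c_{12}^2\Delta_{21})-(s_{12}^2-\tau c_{12}^2)\sin(2s_{12}^2\Delta_{21}).$$

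The terms in $\tau$ have a non-negative sum, because sinc decreases on this range. Hence

$$W\ge2\Delta_{21}\cos2\theta_{12}-\tfrac43c_{12}^8\Delta_{21}^3\ge0.774\,\Delta_{21}.$$

Also $c_{13}^2\sin^22\theta_{23}\ge0.935$, and the slow terms differ by less than $0.012\,\Delta_{21}$. Using (2.11) at both points, we find

$$|Q_{\rm NH}-Q_{\rm IH}|\ge0.61\,\Delta_{21}-0.008\qquad\text{whenever }|\sin2\Phi|=1 .\tag{2.14}$$

At $\Phi=5\pi/4$, or $E\simeq0.29$ GeV, the separation exceeds $0.06$ for every pair of phases. No expansion in $\theta_{13}$, $\Delta m^2_{21}$ or the density has been truncated.

## 3 Experimental details

**ESS$\nu$SB.** We use the 360 km configuration of [2]. It has a 5 MW beam, a 538 kt water Cherenkov detector and five years in each polarity. The normalization errors are 5% for signal and 10% for background. For true NH and $\theta_{23}=49.2^\circ$, ref. [2] reports a hierarchy sensitivity of $5\sigma$ for all $\delta$. At $\delta=-90^\circ$ it reports the $3\sigma$ range $2.49<\Delta m^2_{31}/10^{-3}\,{\rm eV}^2<2.54$.

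We take one third of the half-width, $\sigma_0=0.83\times10^{-5}\,{\rm eV}^2$, as the precision of the full beam fit. Disappearance dominates this measurement, and we assign it alone the larger error $\sigma_\mu=0.9\times10^{-5}\,{\rm eV}^2$.

The beam resolution on $\delta$ at $-90^\circ$ is $7.5^\circ$ [5]. Since $\sin\delta$ is stationary there, this is an error of $0.13$ on $\cos\delta$. We weight the two appearance samples equally, as in $Q$, although their signal counts are in the ratio $4.7:1$ [2]. This enlarges a statistical error by a factor $5.7/(2\sqrt{4.7})=1.3$. The corresponding frequency error is $\sigma_y=0.17\,K\Delta m^2_{21}\simeq4\times10^{-5}\,{\rm eV}^2$.

Ten years of atmospheric data give $\Delta\chi^2=25$ for either hierarchy with $\delta$ unknown, at $s^2=0.451$ [3].

**JUNO.** After six to seven years JUNO expects a precision of 0.2%, or $\sigma_J=0.5\times10^{-5}\,{\rm eV}^2$, and a hierarchy sensitivity of its own of $\chi_J^2=9$ [15]. Its best-fit $\omega_{ee}$ is larger for IH than for NH by $D_J=1.8\times10^{-5}\,{\rm eV}^2$ [9, 16]. The calculation in [12] corresponds to about $2.0\times10^{-5}\,{\rm eV}^2$, which would strengthen our bound.

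These inputs were simulated at particular true parameters. We assume that they also apply at the true values used below.

## 4 Analysis details

As in [1], the true $\theta_{23}$ is $42^\circ$ or $48^\circ$, and the test value runs over $39^\circ$–$51^\circ$. The parameters $\theta_{12}$, $\theta_{13}$ and $\Delta m^2_{21}$ are fixed, and both phases are arbitrary. Define

$$g=\frac{\cos2\theta_{12}}{1+\tau},\qquad \beta=\frac{s_{13}^2+\tau}{1+\tau},\qquad \eta=1-2s^2\beta=\frac{1-\tau}{1+\tau},\qquad Y=hK\Delta m^2_{21}\sin2\theta_{23}\cos\delta .$$

Then (2.7) reads $\omega_{\mu\mu}=\omega_{ee}-hg\Delta m^2_{21}+\beta Y$. Table 2 gives the coefficients.

| $\theta_{23}$ | $\tau$ | $g$ | $\beta$ | $\eta$ |
|---|---|---|---|---|
| $39^\circ$ | 0.01424 | 0.3865 | 0.03546 | 0.9719 |
| $42^\circ$ | 0.01761 | 0.3852 | 0.03865 | 0.9654 |
| $48^\circ$ | 0.02679 | 0.3818 | 0.04725 | 0.9478 |
| $51^\circ$ | 0.03313 | 0.3794 | 0.05309 | 0.9359 |

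*Table 2. Coefficients entering the $\chi^2$.*

Let $\omega_0\simeq2.5\times10^{-3}\,{\rm eV}^2$ be the true $\omega_{ee}$. The appearance spectrum measures $y=2s^2(\omega_{\mu e}-\omega_0)$, the coefficient of $\frac12\sin^22\theta_{13}\,(L/4E)\sin(\omega_0L/2E)$ in the expansion of $P^+_{\mu e}$.

Put $x=\omega'_{ee}-\omega_0$. A fractional error $\epsilon$ in the beam energy scale replaces $x$ by $\tilde x=x+\epsilon\omega_0$. The differences between test and true values of $\omega_{\mu\mu}$ and $y$ are then

$$\begin{aligned}
d_1&=\tilde x+h(g+g')\Delta m^2_{21}+\beta'Y'-\beta Y+b_1,\\
d_2&=2s'^2\tilde x+Y'-Y+b_2,
\end{aligned}\tag{4.1}$$

where $b_1$ and $b_2$ are the shifts due to matter.

We estimate these shifts at leading order, writing $\Delta=\Delta_{31}$. Equation (2.13) gives $X\simeq8s^2Jv\Delta_{21}\sin\Delta\,(\cos\Delta-{\rm sinc}\,\Delta)$. Apart from a change of normalization, this replaces $\cos\delta$ by $\cos\delta+\frac v2\sin\delta$ in $y$. Thus $|\beta'b_2|\lesssim\beta'vK\Delta m^2_{21}\le0.25\times10^{-5}\,{\rm eV}^2$.

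At order $vs_{13}^2$, (2.12) changes $P_{\mu\mu}$ by $-4vs_{13}^2s^2\cos2\theta_{23}\sin\Delta\,(\cos\Delta-{\rm sinc}\,\Delta)$. The smallness of this term is discussed in [17]. It shifts $\omega_{\mu\mu}$ by $\pm(2Ev/L)(s_{13}^2-\tau)$. Even for a pure neutrino beam at 0.8 GeV, this gives $|b_1|\lesssim0.29\times10^{-5}\,{\rm eV}^2$.

Following [9, 18], we describe each experiment by a Gaussian likelihood. Our model consists of three assumptions.

- **(A1)** At fixed $\delta'$ and $\theta'_{23}$, the beam gives $\chi^2_{\rm beam}=z^2+(\tilde x-x_*)^2/\sigma_0^2$. The functions $z$ and $x_*$ of $\delta'$ and $\theta_{23}'$ are unspecified, except that $z\ge z_0$. Here $z_0$ is any lower bound on the beam's own hierarchy sensitivity.
- **(A2)** The beam measures the two frequencies independently, in the sense that $\chi^2_{\rm beam}\ge d_1^2/\sigma_\mu^2+d_2^2/\sigma_y^2$. The matter shifts obey $|b_1-\beta'b_2|\le b=0.6\times10^{-5}\,{\rm eV}^2$.
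- **(A3)** JUNO and the energy scale add $\chi_J^2+(x-hD_J)^2/\sigma_J^2+\epsilon^2/\sigma_\epsilon^2$.

The rest of this section follows exactly from (A1)–(A3).

The combination selected by the sum rule eliminates the test phase:

$$d_1-\beta'd_2=\eta'(\tilde x-x_B),\qquad -\eta'x_B=h(g+g')\Delta m^2_{21}+(\beta'-\beta)Y+b_1-\beta'b_2 .\tag{4.2}$$

The true phase survives only through the small difference $\beta'-\beta$. By (A2) and the Cauchy–Schwarz inequality,

$$\chi^2_{\rm beam}\ge\frac{(\tilde x-x_B)^2}{\sigma_B^2},\qquad \sigma_B\equiv1.0\times10^{-5}\,{\rm eV}^2\ge\frac{\sqrt{\sigma_\mu^2+\beta'^2\sigma_y^2}}{\eta'} .\tag{4.3}$$

The distance of $x_B$ from the JUNO solution satisfies

$$|x_B-hD_J|\ge D_J+\frac{\left(g+g'-|\beta'-\beta|K\sin2\theta_{23}\right)\Delta m^2_{21}-b}{\eta'} .\tag{4.4}$$

Multiply the numerator and denominator by $1+\tau'$. The fraction becomes a concave function of $\tau'$ divided by the positive linear function $1-\tau'$, so its minimum is at an endpoint. For $\theta'_{23}=39^\circ$ and $51^\circ$, in units of $10^{-5}\,{\rm eV}^2$, the right side is $6.98$ and $6.85$ for true LO, and $6.75$ and $7.03$ for true HO. In all cases

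$$|x_B-hD_J|\ge G\equiv6.75\times10^{-5}\,{\rm eV}^2 .\tag{4.5}$$

We cannot simply add the beam's own sensitivity to this tension, because the fit can accept a worse $z$ in order to move $x_*$. We bound that freedom as in Hausman's comparison of an efficient and a robust estimator [19]. By (A1) and (4.3),

$$z^2+\frac{(\tilde x-x_*)^2}{\sigma_0^2}-\frac{(\tilde x-x_B)^2}{\sigma_B^2}\ge0\qquad\text{for all }\tilde x .$$

The minimum of the left side is $z^2-(x_*-x_B)^2/\sigma_d^2$, where $\sigma_d^2=\sigma_B^2-\sigma_0^2$. Hence $|x_*-x_B|\le z\sigma_d$.

Put $\sigma_R^2=\sigma_J^2+\omega_0^2\sigma_\epsilon^2$. Minimizing the total $\chi^2$ over $x$ and $\epsilon$ gives

$$\chi_J^2+z^2+\frac{(x_*-hD_J)^2}{\sigma_0^2+\sigma_R^2}\ \ge\ \chi_J^2+z^2+\frac{[\max(G-z\sigma_d,0)]^2}{\sigma_0^2+\sigma_R^2}.\tag{4.6}$$

The right side is convex in $z$, with its minimum at $z_*=G\sigma_d/(\sigma_B^2+\sigma_R^2)$. Therefore

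$$\Delta\chi^2\ \ge\ \chi_J^2+\begin{cases}\dfrac{G^2}{\sigma_B^2+\sigma_R^2}, & z_0\le z_*,\\[3mm] z_0^2+\dfrac{[\max(G-z_0\sigma_d,0)]^2}{\sigma_0^2+\sigma_R^2}, & z_0\ge z_* .\end{cases}\tag{4.7}$$

This holds for both true hierarchies, both true and test octants, and all true and test phases. The minimum of a sum is at least the sum of the minima, so the atmospheric sample adds at least its own $\Delta\chi^2$.

## 5 Results and Discussions

### 5.1 Mass hierarchy sensitivity

Table 3 evaluates (4.7), with $\sigma_d=0.558\times10^{-5}\,{\rm eV}^2$ and $z_*\le3.02$. The rows with $z_0=5$ use the beam sensitivity of [2], which was obtained for NH-HO. The rows with $z_0=0$ give the beam no credit for any hierarchy sensitivity of its own.

| Combination | $z_0$ | $\sigma_\epsilon=0$ | 0.25% | 0.5% | 1% |
|---|---|---|---|---|---|
| Beam + JUNO | 0 | 6.7 | 6.0 | 5.0 | 3.8 |
| Beam + JUNO | 5 | 7.1 | 6.7 | 6.3 | 6.0 |
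| Beam + JUNO + atmospheric | 0 | 8.3 | 7.8 | 7.0 | 6.3 |
| Beam + JUNO + atmospheric | 5 | 8.7 | 8.4 | 8.0 | 7.8 |

*Table 3. Lower bounds on $\sqrt{\Delta\chi^2}$ under (A1)–(A3), valid for all $\delta_{CP}$ and rounded down.*

The column $\sigma_\epsilon=0$ is the one to compare with earlier work, since [2] has no energy-scale error and [1] assigns ESS$\nu$SB a calibration error of 0.1%. Even with $z_0=0$, two experiments give $\Delta\chi^2\ge9+36.4$ at every phase. The four experiments of [1] reach $\Delta\chi^2\simeq30$ at their best phase.

Part of this gain comes from the newer ESS$\nu$SB design and from JUNO itself. Two comparisons isolate the rest.

- Adding the published beam and JUNO sensitivities gives $\Delta\chi^2=34$, or $59$ with atmospheric data. Equation (4.7) with $z_0=5$ raises these to more than $50$ and $75$.
- With disappearance alone and a free test phase, the mismatch can fall to $D_J+(g+g')\Delta m^2_{21}-\beta|Y|-\beta'|Y'|-|b_1|\simeq4.85\times10^{-5}\,{\rm eV}^2$. With variance $\sigma_\mu^2+\sigma_J^2$, this guarantees a tension of $22$ units of $\chi^2$. The new sum rule guarantees $36$.

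The results change moderately with the beam inputs. At $\sigma_\epsilon=0$, raising $\sigma_B$ by 20% lowers the first row to about $6.0\sigma$. Taking $\sigma_0=0.7\times10^{-5}\,{\rm eV}^2$ lowers the second row to $6.9\sigma$.

The main limitation is the energy scale, as stressed for present beams in [11]. At 1%, little of the gain over the plain sum remains. In principle (2.8) also has a version free of this error. In vacuum the CP-odd term oscillates with frequency

$$\omega_{\rm odd}=\tfrac12|\Delta m^2_{31}+\Delta m^2_{32}|=\omega_{ee}-\tfrac h2\Delta m^2_{21}\cos2\theta_{12},$$

so that

$$(1-\tau)\,\omega_{\rm odd}-(1+\tau)\,\omega_{\mu\mu}+2\tau\,\omega_{\mu e}=\tfrac h2(1+\tau)\,\Delta m^2_{21}\cos2\theta_{12}.\tag{5.1}$$

All three frequencies belong to the beam, so a common rescaling of energies cannot change the sign. However, (5.1) needs $\sin\delta\ne0$ and a sub-percent measurement of $\omega_{\rm odd}$, and we claim no sensitivity from it.

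Table 3 is a projection within a Gaussian model, and (A1) and (A2) should be tested in a full detector simulation. It improves on the ESS$\nu$SB projections quoted above. We do not claim that it exceeds the projected reach of DUNE or of T2HK + JUNO [8].

### 5.2 Octant sensitivity

The bound (4.7) covers both test octants. It therefore excludes the wrong hierarchy–wrong octant solutions listed in [1], at right or wrong $\delta_{CP}$, with the significances of Table 3.

The right hierarchy–wrong octant solution remains. For it, $g+g'$ in (4.2) is replaced by $g-g'$ and $D_J$ is absent. Table 2 then gives a vacuum mismatch of at most about $0.4\times10^{-5}\,{\rm eV}^2$, well below $\sigma_B$. We thus obtain no improvement on the octant sensitivities of [1–3] once the hierarchy is known.

## 6 Conclusions

The dependence on $\delta_{CP}$ in the reactor–accelerator test of the hierarchy can be removed. The exact sum rule (2.8) does so by giving the appearance frequency a weight of about 4%. It raises the guaranteed mismatch by a factor of 1.6, which is the most that the beam channels allow in vacuum at first order in $\Delta m^2_{21}$. The bounds (2.11) and (2.14) show that the separation survives in matter at the ESS$\nu$SB baseline.

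In the Gaussian model, the hierarchy sensitivity at every $\delta_{CP}$ is at least the following. Values in parentheses include a 0.5% energy-scale error.

- ESS$\nu$SB beam + JUNO, without the beam's own sensitivity: $6.7\,(5.0)\,\sigma$.
- ESS$\nu$SB beam + JUNO, with its published sensitivity: $7.1\,(6.3)\,\sigma$.
- The latter with the ESS$\nu$SB atmospheric sample: $8.7\,(8.0)\,\sigma$.

The test is then limited by the precision of the beam frequency and its energy calibration, and no longer by the CP phase.

## References

[1] K. Chakraborty, S. Goswami, C. Gupta and T. Thakore, arXiv:1902.02963.

[2] ESS$\nu$SB Collaboration, Eur. Phys. J. C 81 (2021) 1130, arXiv:2107.07585.

[3] ESS$\nu$SB Collaboration, *Exploring atmospheric neutrino oscillations at ESSnuSB*, arXiv:2407.21663.

[4] M. Blennow, E. Fernandez-Martinez, T. Ota and S. Rosauro-Alcaraz, arXiv:1912.04309.

[5] ESS$\nu$SB Collaboration, *Complementarity between atmospheric and super-beam neutrinos at ESSnuSB*, arXiv:2603.02836.

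[6] H. Nunokawa, S. J. Parke and R. Zukanovich Funchal, Phys. Rev. D 72 (2005) 013009, hep-ph/0503283.

[7] A. Cabrera et al., Sci. Rep. 12 (2022) 5393, arXiv:2008.11280.

[8] S. Choubey, M. Ghosh and D. Raikwal, arXiv:2207.04784.

[9] S. J. Parke and R. Zukanovich Funchal, arXiv:2404.08733.

[10] JUNO Collaboration, arXiv:2609.37895.

[11] P. A. N. Machado and J. P. Pinheiro, arXiv:2611.13629.

[12] V. Cerrone and M. Grassi, arXiv:2611.21252.

[13] K. Kimura, A. Takamura and H. Yokomakura, hep-ph/0203099 and hep-ph/0205295; H. Yokomakura, K. Kimura and A. Takamura, Phys. Lett. B 544 (2002) 286.

[14] V. A. Naumov, Int. J. Mod. Phys. D 1 (1992) 379; P. F. Harrison and W. G. Scott, Phys. Lett. B 476 (2000) 349.

[15] JUNO Collaboration, Chin. Phys. C 46 (2022) 123001, arXiv:2204.13249; arXiv:2405.18008.

[16] D. V. Forero, S. J. Parke, C. A. Ternes and R. Zukanovich Funchal, Phys. Rev. D 104 (2021) 113004, arXiv:2107.12410.

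[17] P. B. Denton and S. J. Parke, Phys. Rev. D 109 (2024) 053002, arXiv:2401.10326.

[18] M. Blennow and T. Schwetz, JHEP 09 (2013) 089, arXiv:1306.3988.

[19] J. A. Hausman, Econometrica 46 (1978) 1251.
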